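\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\bfseries Speed, Accuracy, and Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper gives a short proof of the main theorem of \citet{G}: in Wald's problem with Brownian evidence, the expected optimal stopping time is inverse-U-shaped in the noise-to-signal ratio, and accuracy is decreasing in it. The original argument rests on the sign of a second derivative whose computation is omitted. We index problems by $v=\sinh(d)/d$, where $d$ is the half-width of the continuation region in log-odds. In this variable, the excess of accuracy over chance is increasing and concave whilst positive, and expected time is this excess divided by a convex function. These properties follow from the usual rules for composing convex functions. The proof is self-contained and allows arbitrary asymmetry in payoffs. The same formulas show in a few lines that choices respond more to subsidies in more complex problems.
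\end{abstract}

\section{Introduction}

A quick decision can mean that a problem was easy, or that it was too hard to be worth much thought. \citet{G} makes this precise in the classical sequential sampling model, measuring the complexity of a problem by the noise-to-signal ratio of the evidence.\footnote{The model goes back to \citet{Wald} and, in continuous time, to \citet{DKW}. \citet{Bogacz} study optimal thresholds, error rates, and decision times in its use as a model of choice. \citet{BL} find that optimal timing can be non-monotone in the speed of learning in an investment problem.} His central result is that, under optimal stopping, accuracy falls with complexity, whereas expected response time first rises and then falls.\footnote{This is his Theorem 2. We use the numbering of the revised version of the paper, in which Theorem 1 concerns exogenous stopping rules.}

The difficult part of this result is that there is only one peak. That response time is small at both extremes holds for a wide class of information costs, but single-peakedness does not \citep[Appendix C.3]{G}. With asymmetric payoffs, the two stopping thresholds solve a pair of transcendental equations and move at different rates. The existing proof, which is the only one we know of, expresses expected time as a function $T(d)$ of the half-width $d$ of the continuation region. It then states that $d/T(d)$ has a positive second derivative, describing the verification as tedious and leaving out the algebra.

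In this paper, we remove the need for that calculation. Let $A$ be the probability of a correct choice minus the probability of a mistake, and let $v:=\sinh(d)/d$. Whenever the decision-maker samples at all, expected time is proportional to $A/W$, with
\[
A=\tanh(d/2)-\frac{\cosh e-1}{\sinh d},
\qquad
W=\cosh^2\gamma+\cosh\gamma\,\sqrt{v^2+\sinh^2\gamma}.
\]
Here $e$ is the centre of the continuation region and the constant $\gamma$ measures the asymmetry in payoffs. As a function of $v$, the denominator $W$ is plainly convex. The numerator $A$ is an increasing concave function minus a product of two non-negative, non-increasing, convex ones. So $A$ is increasing, which is the claim about accuracy, and concave, which gives the single peak.

The remaining steps are also short. We derive the optimal stopping rule from Wald's identity and two tangent lines, so that no result of optimal stopping theory, and no result of \citet{G}, is assumed. As a by-product, we obtain his theorem on subsidies from a single differentiation.

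Section \ref{sec:setup} describes the model. Section \ref{sec:optimal} states the main theorem, explains the argument, and relates it to earlier work. Section \ref{sec:subsidy} treats subsidies, and Section \ref{sec:final} comments on scope. Complete proofs are in Appendix \ref{app:proofs}.

\section{Setup}
\label{sec:setup}

The model and its assumptions are those of \citet{G}.

\paragraph{Alternatives and Payoffs.}
The state $\theta\in\{-1,1\}$ takes each value with probability $1/2$. A decision-maker picks $\alpha\in\{a,b\}$ and receives $u(\alpha,\theta)$, where $u(a,1)>u(b,1)$ and $u(b,-1)>u(a,-1)$. We write $\alpha^\theta$ for the better alternative in state $\theta$, and $u(\alpha,p)$ for the expected payoff when $\theta=1$ has probability $p$. The stakes $\delta>0$ and the indifference belief $\tilde p\in(0,1)$ are defined by
\[
u(a,p)-u(b,p)=\delta\,(p-\tilde p).
\]

\paragraph{Evidence and Beliefs.}
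The decision-maker observes $X_t=\theta t/\kappa+B_t$, where $B$ is a standard Brownian motion independent of $\theta$. The known parameter $\kappa>0$ is the \emph{complexity} of the problem. Let $p_t:=\Prob(\theta=1\mid\mathcal F^X_t)$ and $Z_t:=X_t/\kappa$. By Bayes' rule, the log-odds are $\logit(p_t)=2Z_t$, so the posterior mean of the state is
\[
Y_t:=\E[\theta\mid\mathcal F^X_t]=2p_t-1=\tanh Z_t.
\]

\paragraph{Stopping Problem.}
Time costs $c>0$ per unit. The decision-maker selects an $\mathcal F^X$-stopping time $\tau$ to maximise $\E[\max_\alpha u(\alpha,p_\tau)-c\tau]$, and then picks a maximising alternative $\alpha_\tau$. Since $u$ is bounded, only stopping times with finite mean need be considered. \emph{Accuracy} is $\Prob(\alpha_\tau=\alpha^\theta)$. We write $x^+:=\max\{x,0\}$ and summarise the parameters by
\[
m:=\frac{\delta}{2c\kappa^2},\qquad \rho:=2\tilde p-1,\qquad \gamma:=\artanh\rho .
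\]

\section{Speed and Accuracy at the Optimum}
\label{sec:optimal}

\subsection{Solving the Stopping Problem}

The optimal continuation region will be an interval $(e-d,e+d)$ of log-odds, where
\begin{equation}
\label{eq:system}
m=d+\sinh d\,\cosh e,
\qquad
\rho m=\sinh d\,\sinh e .
\end{equation}
We begin by solving these equations.

\begin{lemma}
\label{lem:solve}
System \eqref{eq:system} has exactly one solution with $d>0$. With $v:=\sinh(d)/d$, it satisfies
\begin{gather}
\cosh e=\cosh\gamma\,\sqrt{1+\frac{\sinh^2\gamma}{v^2}}+\frac{\sinh^2\gamma}{v},
\label{eq:cosh}\\
m=d\,W,\qquad\text{where } W:=\cosh^2\gamma+\cosh\gamma\,\sqrt{v^2+\sinh^2\gamma}.
\label{eq:W}
\end{gather}
The map $\kappa\mapsto v$ is a continuous, strictly decreasing bijection from $(0,\infty)$ onto $(1,\infty)$.
\end{lemma}

We may therefore index problems by $v$, with higher values corresponding to simpler problems. The next result expresses both speed and accuracy through the quantity
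\begin{equation}
\label{eq:A}
A:=\frac{\cosh d-\cosh e}{\sinh d}=\tanh(d/2)-\frac{\cosh e-1}{\sinh d}.
\end{equation}
Note that $A>0$ exactly when $d>|e|$, that is, when the prior lies in the continuation region.

\begin{proposition}
\label{prop:stop}
The stopping time $\tau^*:=\inf\{t\ge0:\logit(p_t)\notin(e-d,e+d)\}$ is optimal, and every optimal stopping time equals it almost surely. Moreover,
\begin{equation}
\label{eq:formulas}
\Prob(\alpha_{\tau^*}=\alpha^\theta)=\frac{1+A^+}{2},
\qquad
\E[\tau^*]=\frac{\delta}{4c}\,\frac{A^+}{W}.
\end{equation}
\end{proposition}

The idea is that expected time is the expectation of a convex function of the terminal belief. System \eqref{eq:system} says that the tangents to this function at the two thresholds differ by exactly the payoff gain from choosing $a$ over $b$, suitably scaled. This yields an affine upper bound on the net payoff, which is attained at the thresholds and nowhere else.

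\subsection{Comparative Statics in Complexity}

We can now state the main theorem, including its strict form.

\begin{theorem}[{\citealp[Theorem 2]{G}}]
\label{thm:main}
For all $\delta,c>0$ and $\tilde p\in(0,1)$, (1) $\E[\tau^*]$ is a non-monotone, quasi-concave function of $\kappa$, and (2) accuracy is a non-increasing function of $\kappa$.

More precisely, there are $0<\kappa^*<\bar\kappa\le\infty$ such that $\tau^*>0$ for $\kappa<\bar\kappa$ and $\tau^*=0$ for $\kappa\ge\bar\kappa$. Expected time increases strictly on $(0,\kappa^*]$, decreases strictly on $[\kappa^*,\bar\kappa)$, and tends to zero at both ends of $(0,\bar\kappa)$. Accuracy decreases strictly from $1$ to $1/2$ on $(0,\bar\kappa)$.
\end{theorem}

In view of \eqref{eq:formulas}, both parts come down to one observation.

\begin{lemma}
\label{lem:concave}
As functions of $v\in(1,\infty)$, $A$ is strictly increasing and strictly concave, and $W$ is convex.
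\end{lemma}

The symmetric case shows why $v$ is the right variable. If $\tilde p=1/2$, then $\gamma=e=0$, so $W=1+v$ and $A=\tanh(d/2)$. The denominator is affine. The numerator is concave, because $v$ is increasing and convex in $d$, and hence $d$ is concave in $v$.

Asymmetric payoffs only reinforce this. They bend the denominator into a convex hyperbola. They also shift the thresholds off centre, which lowers $A$ by $(\cosh e-1)/\sinh d$. By \eqref{eq:cosh}, this loss is a product of two decreasing convex functions of $v$, so subtracting it preserves both monotonicity and concavity.

\subsection{Relation to Existing Arguments}

\paragraph{The Stopping Rule.}
The optimality of two constant thresholds is classical; see \citet{Shiryaev} and \citet[Theorem 21.1]{PS}. The method we use to derive it is also known. Rewriting the Bayes risk as the expectation of a function of the terminal posterior, and then optimising pointwise, is the approach of \citet{Lerche}. \citet{MS} identify expected sampling time with a static cost of information, which is our equation \eqref{eq:wald}. The tangent argument is an instance of concavification \citep{KG,CDL}, and \citet{CZ} characterise the thresholds by a common tangent in a version of the problem with smooth losses. We include the derivation to make the proof complete.

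\paragraph{The Single Peak.}
From \citet{G} we take the coordinates $(d,e)$ and the plan of writing expected time as a concave function over a convex one. His proof also contains expressions equivalent to \eqref{eq:system}, to its solution for $e$, and to our formula for $\E[\tau^*]$. His ratio is $T(d)=d/(d/T(d))$, which leaves all of the difficulty in the denominator: in our notation, one must show that $d\,W/A$ is convex in $d$. What is new here is the split into $A$ and $W$, the variable $v$, and Lemma \ref{lem:concave}. That lemma also replaces his separate proof for accuracy, which combines implicit differentiation of the thresholds with a coupling.

\section{Identifying Complexity from Subsidies}
\label{sec:subsidy}

Since response time does not rank problems by complexity, \citet{G} proposes to rank them by how strongly choices react to a subsidy. Suppose that $s$ is added to the payoff of $b$ in both states, and let $q:=\Prob(\alpha_{\tau^*}=b)$. Any existing subsidy can be absorbed into $u$, so we evaluate derivatives at $s=0$.

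\begin{theorem}[{\citealp[Theorem 4]{G}}]
\label{thm:subsidy}
On the range $\kappa\in(0,\bar\kappa)$, where both alternatives are chosen with positive probability, $\partial q/\partial s$ is positive and strictly increasing in $\kappa$.
\end{theorem}

The original proof computes a cross-partial derivative and signs it by expanding two polynomials in a bivariate Bernstein basis, with 49 coefficients each. In the present coordinates, the first derivative is already a product of two positive factors, each of which falls as $v$ rises.

\section{Final Remarks}
\label{sec:final}

The inverse-U shape follows from a form of diminishing returns: measured against $v$, gains in accuracy become ever smaller as the problem becomes simpler. \citet{G} obtains his results on ability by rescaling $\kappa$ in the two theorems above, so those results can rest on the present proofs as well. His analysis of exogenous stopping rules is independent of these theorems, and we have not revisited it.

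Like the original statements, our theorems allow any payoffs and assume equally likely states. Under other priors the numerator of expected time acquires further terms, which Lemma \ref{lem:concave} does not cover. It would be interesting to find an equally short argument for that case.

\appendix
\section{Proofs}
\label{app:proofs}

We use two standard facts. By optional stopping, $Y_\tau=\E[\theta\mid\mathcal F_\tau^X]$, and hence $\E[Y_\tau]=0$, for every finite stopping time $\tau$. By Wald's identity, a standard Brownian motion evaluated at a stopping time with finite mean is integrable and has mean zero.

\subsection{Proof of Lemma \ref{lem:solve}}

Substitute the first equation of \eqref{eq:system} into the second and divide by $\sinh d$. This gives $\sinh e-\rho\cosh e=\rho/v$. Since $\rho=\tanh\gamma$, multiplying by $\cosh\gamma$ turns this into
\[
\sinh(e-\gamma)=\frac{\sinh\gamma}{v},
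\]
which determines $e$ uniquely from $d$. Expanding $\cosh e=\cosh(\gamma+(e-\gamma))$ gives \eqref{eq:cosh}. The first equation of \eqref{eq:system} then reads $m=d\,(1+v\cosh e)=d\,W$.

The series
\begin{equation}
\label{eq:series}
v=\sum_{n\ge0}\frac{d^{2n}}{(2n+1)!}
\end{equation}
shows that $d\mapsto v$ is a strictly increasing convex bijection from $(0,\infty)$ onto $(1,\infty)$. Hence the product $d\,W$ increases strictly and continuously from $0$ to $\infty$ with $d$, and it takes the value $m=\delta/(2c\kappa^2)$ exactly once. The claim about $\kappa\mapsto v$ follows. \qed

\subsection{Proof of Proposition \ref{prop:stop}}

\textbf{Step 1: The cost of time.}
Let $\varphi(y):=y\artanh y$, a non-negative and strictly convex function on $(-1,1)$, and let $\E[\tau]<\infty$. We have $\theta Z_t=t/\kappa^2+\theta B_t/\kappa$, and $\theta B$ is a Brownian motion in the filtration generated by $\theta$ and $B$, which contains $\mathcal F^X$. Applying Wald's identity and then conditioning on $\mathcal F^X_\tau$,
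\begin{equation}
\label{eq:wald}
\E[\tau]=\kappa^2\,\E[\theta Z_\tau]=\kappa^2\,\E[Y_\tau Z_\tau]=\kappa^2\,\E[\varphi(Y_\tau)].
\end{equation}
Since $\max_\alpha u(\alpha,p_\tau)=u(b,p_\tau)+(\delta/2)(Y_\tau-\rho)^+$, the net payoff from $\tau$ is
\[
u(b,1/2)+c\kappa^2\,\E[h(Y_\tau)],
\qquad\text{where } h(y):=m\,(y-\rho)^+-\varphi(y).
\]

\noindent\textbf{Step 2: Optimality.}
Let $z_\pm:=(e\pm d)/2$ and $y_\pm:=\tanh z_\pm$, so that $\tau^*$ is the exit time of $Y$ from $(y_-,y_+)$. The tangents to $\varphi$ at $y_\pm$ are
\[
L_\pm(y)=\bigl(z_\pm+\tfrac12\sinh 2z_\pm\bigr)\,y-\tfrac12\bigl(\cosh 2z_\pm-1\bigr).
\]
By \eqref{eq:system},
\[
L_+(y)-L_-(y)=(d+\sinh d\cosh e)\,y-\sinh d\sinh e=m\,(y-\rho).
\]
The tangents thus cross at $\rho$, so $y_-<\rho<y_+$. Since both lie below $\varphi$,
\begin{equation}
\label{eq:bound}
h=\max\{L_+,L_-\}-\varphi-L_-\le -L_-,
\qquad\text{with equality exactly at } y_\pm .
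\end{equation}

Suppose $d>|e|$, so that $y_-<0<y_+$. By \eqref{eq:bound}, $\E[h(Y_\tau)]\le-L_-(0)$, with equality if and only if $Y_\tau\in\{y_-,y_+\}$ almost surely. Applying \eqref{eq:wald} to $\tau^*\wedge n$ and letting $n\to\infty$ shows that $\E[\tau^*]<\infty$. Hence $\tau^*$ attains the bound. Any other optimal $\tau$ also stops in $\{y_-,y_+\}$, so $\tau\ge\tau^*$. There is only one law on these two points with mean zero, so \eqref{eq:wald} gives $\E[\tau]=\E[\tau^*]$. Thus $\tau=\tau^*$ almost surely.

Suppose instead that $d\le|e|$, so that $\tau^*=0$. Relabelling states and alternatives changes the signs of $\rho$ and $e$, so we may assume $0\le y_-<\rho$. For $y\le\rho$ we have $h=-\varphi$. For $y>\rho$, as $L_-$ is non-decreasing, $h(y)\le-L_-(y)\le-\varphi(y_-)\le0$. Therefore $h\le0=h(0)$, and stopping at once is optimal. As $h(y)<0$ for $y<0$, any optimal $\tau$ has $Y_\tau\ge0$, hence $Y_\tau=0$, almost surely. By \eqref{eq:wald}, it then has $\E[\tau]=0$.

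\medskip
\noindent\textbf{Step 3: Speed and accuracy.}
If $d\le|e|$, then $A^+=0$ and the choice is made without information, so \eqref{eq:formulas} holds. If $d>|e|$, let $q_\pm:=\Prob(Y_{\tau^*}=y_\pm)$. As $\E[Y_{\tau^*}]=0$, we may set $r:=q_+y_+=-q_-y_-$. Then $q_++q_-=1$ gives
\[
r=\frac{1}{\coth z_+-\coth z_-}=\frac{-\sinh z_+\sinh z_-}{\sinh d}=\frac A2 .
\]
Since $y_-<\rho<y_+$, the decision-maker chooses $a$ at $y_+$ and $b$ at $y_-$. Accuracy is therefore
\[
q_+\frac{1+y_+}{2}+q_-\frac{1-y_-}{2}=\frac12+r=\frac{1+A}{2}.
\]
Finally, by \eqref{eq:wald} and \eqref{eq:W},
\[
\E[\tau^*]=\kappa^2\,(q_+y_+z_++q_-y_-z_-)=\kappa^2 r\,d=\frac{\delta}{2cm}\cdot\frac{A\,d}{2}=\frac{\delta}{4c}\,\frac AW .
\]
This proves \eqref{eq:formulas}. \qed

\subsection{Proof of Lemma \ref{lem:concave}}

Convexity of $W$ is immediate from \eqref{eq:W}. By \eqref{eq:series}, $d$ is a strictly increasing concave function of $v$. Consider the three terms on the right of \eqref{eq:A}.
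\begin{enumerate}
\item[(i)] $\tanh(d/2)$ is strictly increasing and strictly concave in $d>0$, and hence also in $v$.
\item[(ii)] $1/\sinh d=2\sum_{n\ge0}\exp(-(2n+1)d)$ is positive, decreasing, and convex in $d>0$, and hence also in $v$.
\item[(iii)] $\cosh e-1$ is non-negative and, by \eqref{eq:cosh}, a non-decreasing convex function of $1/v$. Hence it is non-increasing and convex in $v$.
\end{enumerate}
If smooth functions $f$ and $g$ are non-negative, non-increasing, and convex, then so is $fg$, because $(fg)''=f''g+2f'g'+fg''\ge0$. Thus $A$, which is (i) minus the product of (ii) and (iii), is strictly increasing and strictly concave in $v$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:solve} we may work with $v$ in place of $\kappa$, reversing the order. From \eqref{eq:A}, $A\le\tanh(d/2)$, which tends to $0$ as $v\downarrow1$. Also $A\to1$ as $v\to\infty$, since $\cosh e$ is bounded. As $A$ is continuous and strictly increasing, $\{A>0\}$ is an interval $(v_0,\infty)$ with $v_0\ge1$, on which $A$ rises from $0$ to $1$. Let $\bar\kappa$ correspond to $v_0$, with $\bar\kappa=\infty$ if $v_0=1$. Then $\tau^*>0$ exactly when $\kappa<\bar\kappa$, and the claims about accuracy follow from \eqref{eq:formulas}.

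On $(v_0,\infty)$, the ratio $R:=A/W$ is continuous and positive. It tends to zero at both ends, because $W\ge1+v$. Take $v_0<v_1<v<v_2$ and let $\lambda:=\min\{R(v_1),R(v_2)\}>0$. By Lemma \ref{lem:concave}, $A-\lambda W$ is strictly concave. It is non-negative at $v_1$ and $v_2$, hence positive at $v$. That is,
\[
R(v)>\min\{R(v_1),R(v_2)\}.
\]
So $R$ has a unique maximiser $v^*$, increases strictly before it, and decreases strictly after it. By \eqref{eq:formulas}, $\E[\tau^*]$ equals $\delta R/(4c)$ for $v>v_0$ and zero otherwise. Taking $\kappa^*$ to correspond to $v^*$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:subsidy}}

The subsidy leaves $\delta$ and $m$ unchanged and raises $\rho$ by $2s/\delta$. The product $d\,W$ in \eqref{eq:W} is smooth in $(d,\gamma)$ and has a positive derivative in $d$. Hence $d$ and $e$ are smooth in $\rho$, and the inequality $d>|e|$ persists for small $s$. From $\E[Y_{\tau^*}]=0$ and \eqref{eq:system},
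\[
2q-1=\frac{y_++y_-}{y_+-y_-}=\frac{\sinh e}{\sinh d}=\frac{\rho m}{\sinh^2d}.
\]
Eliminating $e$ from \eqref{eq:system} gives $(m-d)^2=\sinh^2d+\rho^2m^2$. Differentiating at fixed $m$,
\[
\frac{\partial d}{\partial\rho}=-\frac{\rho m^2}{\sinh d\,(\cosh d+\cosh e)}.
\]
Therefore
\begin{align*}
\delta\,\frac{\partial q}{\partial s}=\frac{\partial(2q-1)}{\partial\rho}
&=\frac{m}{\sinh^2d}\left(1+\frac{2\cosh d\,\sinh^2e}{\cosh d+\cosh e}\right)\\
&=\left(\frac1v+\cosh e\right)
\left(\frac1{\sinh d}+2\coth d\;\frac{\cosh e-1/\cosh e}{1+\cosh d/\cosh e}\right).
\end{align*}
By Lemma \ref{lem:solve}, as $\kappa$ rises, $v$ and $d$ fall strictly and $\cosh e\ge1$ rises weakly. Both factors are therefore positive and strictly increasing in $\kappa$. \qed

\end{document}
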